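\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Irreducible independence polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every fixed $p\in(0,1)$, the independence polynomial of the random graph $G(n,p)$ is irreducible and has the full symmetric group as its Galois group, with probability $1-O(n^{-c})$. The main step is to show that the numbers of cliques of all sizes from $2$ up to the clique number, except possibly the largest, are jointly equidistributed modulo any integer $q\le n^c$.
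\end{abstract}

\maketitle

\section{Introduction}
Let $X_k(G)$ be the number of cliques with $k$ vertices in a graph $G$, with $X_0=1$. The \emph{clique polynomial} of $G$ is
\[
C_G(z)=\sum_{k=0}^{\omega(G)}X_k(G)z^k,
\]
where $\omega(G)$ is the clique number. The \emph{independence polynomial} of $G$, also known as the partition function of the hard-core model, is the clique polynomial of the complement of $G$. Much is known about the location of the zeros of these polynomials, which governs, for instance, the Lov\'asz local lemma \cite{SS}; see \cite{Gub} for a survey that includes random graphs. Our subject is their arithmetic: is the polynomial of a typical graph irreducible over $\QQ$, and what is its Galois group?

For polynomials with independent coefficients such questions are classical. Van der Waerden \cite{vdW} and Gallagher \cite{Gal} showed that in fixed degree the Galois group is typically symmetric, by reducing modulo many primes. Bary-Soroker and Kozma \cite{BK} showed that the independence of the reductions modulo different primes also yields irreducibility when the degree grows, for coefficients uniform in $\{1,\dots,210\}$.

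Graph polynomials are expected to behave in the same way, once any forced factors are removed. Cameron and Morgan \cite[Conjecture 6.1]{CM} conjectured this for the chromatic polynomial of a random graph, and the corresponding conjecture for the characteristic polynomial appears in \cite[\S7]{LS}. See \cite{FM} for a general discussion of factorisations and Galois groups of graph polynomials. For the independence polynomial we know of no earlier result, not even one that gives irreducibility with probability bounded away from zero. We settle this case.

\begin{theorem}\label{thm:galois}
Fix $p\in(0,1)$. There is $c>0$ such that, with probability $1-O(n^{-c})$, both the clique polynomial and the independence polynomial of $G(n,p)$ are irreducible over $\QQ$ and have the full symmetric group as their Galois group.
\end{theorem}

As an example, consider the monoid generated by the vertices of $G$, in which adjacent vertices commute. Its growth series is $1/C_G(-z)$, by Cartier and Foata \cite{CF}. So for almost every $G$ its growth rate is an algebraic integer of degree exactly $\omega(G)$.

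To reduce $C_G$ modulo primes one needs the joint distribution of its coefficients modulo an integer $q$. Kolaitis and Kopparty \cite{KK} proved that the numbers of copies of finitely many \emph{fixed} connected graphs, each with at least one edge, are jointly equidistributed modulo $q$. DeMarco, Kahn and Redlich \cite{DKR} extended this to sparse random graphs, and Atserias and Dawar \cite{AD} to subgraphs of slowly growing size. For the number of cliques of one fixed size there are also local limit theorems \cite{GK,Ber,CHZ}. The Gowers norm argument of \cite{KK} loses a factor that is exponential in the number of edges of the subgraph, so it gives nothing for cliques with many more than $\sqrt{\log n}$ vertices. The degree of $C_G$, however, is about $2\log_{1/p}n$, and we need its coefficients simultaneously.

Put
\[
\nu_k(x)=\frac{x^kp^{\binom k2}}{k!},\qquad K(x)=\max\{k:\nu_k(x)\ge x^{1/5}\},\qquad K=K(n).
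\]
With high probability the clique number of $G(n,p)$ is $K$ or $K+1$ (Lemma \ref{lem:counts}). Thus the following theorem accounts for every clique size that occurs.

\begin{theorem}\label{thm:equi}
Fix $p\in(0,1)$. There is $c>0$ such that the following holds for all large $n$ and all integers $2\le q\le n^c$. Let $X_k=X_k(G(n,p))$, and let $U_2,\dots,U_K$ be uniform in $\ZZ/q\ZZ$, independent of each other and of the graph. Then the total variation distance between
\[
(X_2,\dots,X_K,X_{K+1})\bmod q\qquad\text{and}\qquad (U_2,\dots,U_K,\,X_{K+1}\bmod q)
\]
is at most $n^{-c}$.
\end{theorem}

The last coordinate cannot be made uniform in general, since for many $n$ it vanishes with high probability.

The proof of Theorem \ref{thm:equi} uses the fact that the $k$-cliques through a vertex are the $(k-1)$-cliques in its neighbourhood, which is a smaller random graph. We pass to neighbourhoods repeatedly, until we reach a graph in which some cancellation can be seen directly. That cancellation may be very slight. The point is that it is amplified at each step on the way back up.

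Section \ref{sec:general} collects standard facts about cliques, two probabilistic inequalities, and a count of polynomials over finite fields. Readers who know this material may go directly to \S\ref{sec:proof}, where both theorems are proved. In \S\ref{sec:sparse} we discuss sparse graphs, for which we have only a conjecture.

\section{Generalities}\label{sec:general}
Throughout, $p$ is fixed, and
\[
b=1/p,\qquad \kappa=\min(p,1-p),\qquad e(u)=\exp(2\pi iu).
\]
We write $G_m$ for $G(m,p)$. A \emph{random subset} of a set contains each element independently with probability $p$. Constants depend only on $p$; the letter $c$ denotes a positive constant that may change from line to line; and $n$ is large. We shall often use that
\begin{equation}\label{eq:cos}
1-\cos 2\pi u\ge 8/q^2\qquad\text{for nonzero }u\in\tfrac1q\ZZ/\ZZ.
\end{equation}

\subsection{Properties of clique counts}
The definition of $\nu_k$ gives
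\begin{equation}\label{eq:nu}
\frac{\nu_{k+1}(x)}{\nu_k(x)}=\frac{xp^k}{k+1},\qquad \nu_{k-1}(px)=\frac kx\,\nu_k(x).
\end{equation}
The next lemma is the usual second moment computation for the clique number \cite{BE}.

\begin{lemma}\label{lem:counts}
Let $x\to\infty$ and let $m$ be an integer with $|m-x|\le 2x^{0.98}$.
\begin{enumerate}
\item We have $K(x)=(2+o(1))\log_bx$. An integer $k\ge2$ satisfies $\nu_k(x)\ge x^{1/5}$ exactly when $k\le K(x)$.
\item We have $\EE X_k(G_m)\le\nu_k(m)$ for all $k$. For $k\le3\log_bx$ both sides are $(1+o(1))\nu_k(x)$.
\item If $k\ge3$ and $\nu_k(x)\le x^{5/4}$, then $\nu_{i+1}(m)\le x^{-1+o(1)}\nu_i(m)$ uniformly for $i\ge k$.
\item If $k\ge3$ and $x^{1/5}\le\nu_k(x)\le x^{5/4}$, then
\[
D:=\sum_{i=2}^{k-1}\binom ki\frac{m^{k-i}}{(k-i)!}\,p^{\binom k2-\binom i2}\le x^{-3/4+o(1)}.
\]
\item With probability $1-O(x^{-1/5})$ we have $\omega(G_m)\in\{K(x),K(x)+1\}$.
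\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:nu}, $\nu_k(x)$ is unimodal in $k$. Also $\log_b\nu_k(x)=k(\log_bx-k/2+O(\log k))$ for $k\ge2$. This gives (1), and shows that the hypothesis of (3) forces $k\ge(2-o(1))\log_bx$. Hence (3) follows from \eqref{eq:nu}. Part (2) is immediate.

In (4) we have $k=(2+o(1))\log_bx$. Denote the summands by $u_i$. The ratio
\[
\frac{u_{i+1}}{u_i}=\frac{b^i(k-i)^2}{(i+1)m}
\]
is below $1$ for $i\le\frac12\log_bx$, above $1$ for $i\ge\frac32\log_bx$, and increasing in between. So the largest summand is either $u_2\le bk^4\nu_k(m)/m^2$ or $u_{k-1}=kmp^{k-1}$. Both are at most $x^{-3/4+o(1)}$.

For (5), take $k=K(x)$. By (1) and \eqref{eq:nu}, $\nu_k(x)\le x^{6/5+o(1)}$, so (4) applies. Since $\Var X_k\le(1+D)\EE X_k$, we get $\PP(X_k=0)=O(x^{-1/5})$. Finally $\EE X_{k+2}\le x^{-4/5+o(1)}$ by (2) and (3).
\end{proof}

\subsection{Two probabilistic inequalities}
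The first is the Chen--Stein bound in the form of Arratia, Goldstein and Gordon \cite[Theorem 1]{AGG}. Let $(I_C)$ be a finite family of indicator variables with means $\pi_C$. Suppose that each $C$ has a set of neighbours, including $C$ itself, such that $I_C$ is independent of the family of all indicators that are not its neighbours. Write $C'\sim C$ if $C'$ is a neighbour of $C$. Then the total variation distance between $\sum I_C$ and a Poisson variable with the same mean is at most
\begin{equation}\label{eq:AGG}
\sum_C\sum_{C'\sim C}\pi_C\pi_{C'}+\sum_C\sum_{C'\sim C,\ C'\ne C}\EE I_CI_{C'}.
\end{equation}

The second is Finner's inequality \cite[Theorem 2.1]{Fin}. Consider finitely many independent random variables, and nonnegative functions $g_s$, each depending on a specified subset of them. Let $w_s>0$ be weights such that, for each variable, the functions whose subsets contain it have total weight at most $1$. Then $\EE\prod_s g_s^{w_s}\le\prod_s(\EE g_s)^{w_s}$. We use it in the manner of the tail bounds for read-$k$ families \cite{GLSS}.

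\begin{lemma}\label{lem:finner}
Let $g$ be a graph invariant with values in $[0,1]$, and let $B\in[0,1]$ satisfy $\EE g(G_r)\le B$ for every $r$. Let $H=G_m$, and let $Y=\EE_S\,g(H[S])$, where $S$ is a random subset of the vertices. Then for every integer $t\ge1$,
\begin{align*}
1-\EE Y^{2t}&\ge\big(1-\exp(-2tp^2)\big)\big(1-B^{b^2}\big),\\
\EE Y^{2t}&\le p^{2t-1}B+2^{b^2}B^{b}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\lambda\ge0$. Apply Finner's inequality to the functions $\exp(\lambda g(H[S]))$ of the edges, with weights $b^2\PP(S)$. The sets containing a given pair of vertices have total weight $b^2p^2=1$, and all the sets together have weight $b^2$. Each function has mean at most $1+(e^\lambda-1)B$. Hence
\begin{equation}\label{eq:laplace}
\EE\exp(b^2\lambda Y)\le\big(1+(e^\lambda-1)B\big)^{b^2}.
\end{equation}
With $\lambda=2tp^2$ this gives
\[
\EE Y^{2t}\le\EE\exp(-2t(1-Y))\le\big(1-(1-e^{-\lambda})(1-B)\big)^{b^2}.
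\]
The first claim follows because $s\mapsto1-(1-s)^{b^2}$ is concave and vanishes at $0$.

For the second we may assume $B>0$. Taking $e^\lambda=1/B$ in \eqref{eq:laplace} gives $\PP(Y>p)\le2^{b^2}B^b$. Now use $\EE Y^{2t}\le p^{2t-1}\EE Y+\PP(Y>p)$ and $\EE Y\le B$.
\end{proof}

\subsection{Polynomials over finite fields}
A monic polynomial has \emph{type} $\tau$ if it is squarefree and $\tau$ lists the degrees of its irreducible factors. We need the three types
\begin{equation}\label{eq:types}
(d),\qquad(1,d-1),\qquad
\begin{cases}(2,d-2)&\text{if $d$ is odd,}\\(1,2,d-3)&\text{if $d$ is even.}\end{cases}
\end{equation}
The following count goes back in essence to Carlitz \cite{Car}.

\begin{lemma}\label{lem:carlitz}
Let $d\ge9$, let $\ell\ge7$ be prime, and let $\tau$ be one of the types \eqref{eq:types}. Fix $a_1\in\FF_\ell$ and $a_d\in\FF_\ell^\times$. Among the polynomials $z^d+a_1z^{d-1}+\dots+a_d$ over $\FF_\ell$, a proportion of at least $1/(8d)$ have type $\tau$.
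\end{lemma}
\begin{proof}
Let $s\ge6$ be the largest part of $\tau$. Count the elements of $\FF_{\ell^s}^\times$ with given trace and given nonzero norm, using the additive and multiplicative characters of $\FF_\ell$. The trivial pair of characters contributes $(\ell^s-1)/(\ell(\ell-1))$. Every other pair gives a Gauss sum, of modulus at most $\ell^{s/2}$. So there are at least $\ell^{s-2}-\ell^{s/2}$ such elements, and at most $2\ell^{s/2}$ of them lie in proper subfields. Hence there are at least $\ell^{s-2}/(2s)$ monic irreducibles of degree $s$ with given second coefficient and given nonzero constant term.

The factors of degree $1$ or $2$ can be chosen, with nonzero constant terms, in at least $\ell^{d-s}/4$ ways. Each choice prescribes just those two coefficients of the remaining factor. This gives at least $\ell^{d-2}/(8d)$ polynomials.
\end{proof}

\section{Independent neighbourhoods}\label{sec:proof}
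For a sequence $\theta=(\theta_k)_{k\ge0}$ in $\frac1q\ZZ/\ZZ$ put
\[
F_\theta(G)=\sum_k\theta_kX_k(G),\qquad f_\theta(G)=e(F_\theta(G)).
\]
Let $\theta^{(j)}$ be the shifted sequence, $\theta^{(j)}_k=\theta_{k+j}$. For any vertex $w$, with neighbourhood $N(w)$,
\begin{equation}\label{eq:delete}
f_\theta(G)=f_\theta(G-w)\,f_{\theta^{(1)}}(G[N(w)]).
\end{equation}
Write $L=\log_bn$. Most of this section is devoted to the following estimate, which gets stronger as a nonzero frequency moves away from the two ends of the range $[2,K]$.

\begin{proposition}\label{prop:fourier}
There are $c,\delta>0$ such that the following holds for large $n$, for $q\le n^\delta$ and for integers $0\le j\le L/8$. If $\theta_k\ne0$ for some $k$ with $j+2\le k\le K-2j$, then
\[
|\EE f_\theta(G_n)|\le n^{-c(j+1)}.
\]
\end{proposition}

We first fix the parameters. Let $\gamma\in(0,\frac12]$ be a small constant, to be chosen in the proof of the proposition. Put $\delta=\gamma/100$ and $\rho=\lceil n^\delta\rceil$, and let $t$ be the largest integer with $\kappa^{2t}\ge n^{-\delta/2}$. Thus $t$ has order $\log n$. From now on $q\le n^\delta$, and $\eps$ stands for any quantity that is $O(\exp(-n^c))$. Such quantities are called \emph{negligible}.

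Let $n_j=np^j$, and let $J$ be the largest $j$ with $n_j\ge n^\gamma$. For each \emph{level} $0\le j\le J$ put
\[
I_j=\{m\in\ZZ:|m-n_j|\le n_j^{0.98}\},\qquad \rho_j=\lceil n_j^{0.95}\rceil .
\]
Note that $n^\delta\le n_j^{0.01}$. Since $p\,n_j^{0.98}=p^{0.02}n_{j+1}^{0.98}$, we have for $j<J$ that
\begin{equation}\label{eq:window}
m\in I_j\ \text{ and }\ |m'-pm|\le n_j^{0.96}\quad\Longrightarrow\quad m'\in I_{j+1}.
\end{equation}

Given a graph $H$ and $r\ge1$, form $H^+$ by adding $r$ new vertices and making each pair that contains a new vertex an edge with probability $p$, independently. Define
\[
h_r(H,\theta)=|\EE f_\theta(H^+)|,\qquad \beta_r(m,\theta)=\EE\,h_r(G_{m-r},\theta).
\]
Equivalently, for any set $P$ of $r$ vertices,
\[
\beta_r(m,\theta)=\EE\,\big|\EE[f_\theta(G_m)\mid G_m-P]\big|.
\]
Conditioning on more information can only increase the right-hand side. In particular $\beta_r(m,\theta)$ is nonincreasing in $r$, and it is at least $|\EE f_\theta(G_m)|$. By \eqref{eq:delete},
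\begin{equation}\label{eq:phi}
h_1(H,\theta)=|\phi_{\theta^{(1)}}(H)|,\qquad\text{where}\quad\phi_\theta(H)=\EE_S\,f_\theta(H[S])
\end{equation}
and $S$ is a random subset of the vertices of $H$. The quantities we follow from level to level are
\[
B_j=\max_{m\in I_j}\beta_\rho(m,\theta^{(j)}),\qquad B_j^*=\max_{m\in I_j}\beta_{\rho_j}(m,\theta^{(j)})\le B_j .
\]

Given sets $T_1,\dots,T_{2t}$, call a vertex \emph{private} to $T_i$ if it lies in $T_i$ and in no other set of the list. Put $s_i=1$ for $i\le t$ and $s_i=-1$ for $i>t$.

\begin{lemma}\label{lem:private}
Let $H=G_m$ and let $T_1,\dots,T_{2t}$ be fixed sets of vertices. For each $i$ let $P_i$ consist of $r$ vertices private to $T_i$. Then
\[
\Big|\EE\prod_{i=1}^{2t}f_\theta(H[T_i])^{s_i}\Big|\le\EE\prod_{i=1}^{2t}h_r(H[T_i\setminus P_i],\theta).
\]
\end{lemma}
\begin{proof}
Condition on $H-\bigcup_iP_i$. An unexposed pair inside $T_i$ meets $P_i$, so it lies in no other $T_l$. Hence the graphs $H[T_i]$ are conditionally independent, and $H[T_i]$ is distributed as $H[T_i\setminus P_i]^+$.
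\end{proof}

The next lemma is the heart of the argument. Inequality \eqref{eq:keep} says that cancellation is not lost when we go up a level. Inequality \eqref{eq:grow} amplifies it when it is weak, and \eqref{eq:decay} when it is already strong.

\begin{lemma}\label{lem:recursion}
Uniformly in $\theta$ and $j$, we have for $j<J$ that
\begin{equation}\label{eq:keep}
B_j\le B^*_{j+1}+\eps,
\end{equation}
and for $j\le J-2$ that
\begin{align}
1-B_j&\ge(1-o(1))\big(1-B_{j+2}^{\,b^2}\big)-\eps,\label{eq:grow}\\
B_j&\le2p^{2t-1}B_{j+2}+2^{b^2+1}B_{j+2}^{\,b}+\eps.\label{eq:decay}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: an independent set produces a high moment.} Let $m\in I_j$, let $G=G_m$ have vertex set $V$, and fix $P\subset V$ of size $\rho$. Take $2t$ disjoint blocks of size $\lfloor\rho/2t\rfloor$ in $P$. Let $w_i$ be the first vertex of block $i$ that is adjacent to none of $w_1,\dots,w_{i-1}$. This procedure fails with probability at most $2t(1-\kappa^{2t})^{\lfloor\rho/2t\rfloor}$, which is negligible.

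Suppose it succeeds. Condition on the independent set $W=\{w_1,\dots,w_{2t}\}$ and on the sets $A_i=N(w_i)\cap P$. This involves only pairs that lie in $P$ and meet $W$. So $H=G-W$ is still a random graph with edge probability $p$, and the sets $N(w_i)\setminus P$ are random subsets of $V\setminus P$, independent of each other and of $H$. For $A\subset P\setminus W$ put
\[
\phi^A=\EE_S\,f_{\theta^{(j+1)}}(H[A\cup S]),
\]
where $S$ is a random subset of $V\setminus P$. Apply \eqref{eq:delete} to each $w_i$. It shows that, if we also condition on $H$, the expectation of $f_{\theta^{(j)}}(G)$ has modulus $\prod_i|\phi^{A_i}|$. We have now conditioned on more than $G-P$. By the AM--GM inequality,
\begin{equation}\label{eq:step1}
\beta_\rho(m,\theta^{(j)})\le\max_{W,A}\,\EE|\phi^A|^{2t}+\eps.
\end{equation}

\emph{Step 2: expanding the moment.} Let $S_1,\dots,S_{2t}$ be independent random subsets of $V\setminus P$. Then
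\[
\EE|\phi^A|^{2t}=\EE\prod_{i=1}^{2t}f_{\theta^{(j+1)}}(H[A\cup S_i])^{s_i}.
\]
The number of vertices private to $S_i$ is binomial, with mean at least $(m-\rho)\kappa^{2t}\ge n_j^{0.99}$. By Chernoff's bound and \eqref{eq:window}, the following holds outside an event of negligible probability: every $S_i$ has at least $\rho_{j+1}$ private vertices, and both $m_i=|A\cup S_i|$ and $m_i-1$ lie in $I_{j+1}$.

Fix such sets, and let $1\le r\le\rho_{j+1}$. By Lemma \ref{lem:private} with $T_i=A\cup S_i$, and the AM--GM inequality, the expectation over $H$ has modulus at most
\[
\max_i\,\EE\,h_r(G_{m_i-r},\theta^{(j+1)})^{2t}.
\]
Take $r=\rho_{j+1}$ and use $h_r^{2t}\le h_r$. Together with \eqref{eq:step1}, this proves \eqref{eq:keep}. Taking $r=1$ instead and using \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:step2}
B_j\le\max_{m\in I_{j+1}}\EE\,|\phi_{\theta^{(j+2)}}(G_m)|^{2t}+\eps.
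\end{equation}

\emph{Step 3: averaging over subsets.} Now let $j\le J-2$, $m\in I_{j+1}$, $H=G_m$ and $\vt=\theta^{(j+2)}$. Let $\mathbf S=(S_1,\dots,S_{2t})$ consist of independent random subsets of all the vertices of $H$, so that
\[
M:=\EE|\phi_\vt(H)|^{2t}=\EE\prod_{i=1}^{2t}f_\vt(H[S_i])^{s_i}.
\]
For a tuple $\mathbf U=(U_1,\dots,U_{2t})$ of vertex sets, let $N_0$ be the number of vertices in none of them, and let $N_i$ be the number private to $U_i$. Put
\[
a_0=m(1-p)^{2t},\qquad a_1=mp(1-p)^{2t-1}.
\]
Both are at least $m^{0.99}$. Call $\mathbf U$ \emph{typical} if $|N_0-a_0|$, and all the numbers $|N_i-a_1|$ and $\big||U_i|-pm\big|$ for $i\ge1$, are at most $m^{0.6}$.

Form $\mathbf T$ from $\mathbf S$ by removing from each $S_i$ a uniformly chosen set $P_i$ of $\rho$ private vertices. If there are too few, leave $\mathbf T$ undefined. The removal changes each of the counts above by at most $2t\rho\le m^{0.02}$. So, outside an event of negligible probability, $\mathbf T$ is defined and both $\mathbf S$ and $\mathbf T$ are typical.

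The two tuples have almost the same law. Indeed, let $\mathbf U$ be typical. To have $\mathbf T=\mathbf U$, the $P_i$ must be disjoint subsets of the $N_0$ vertices missed by $\mathbf U$. Summing over them, and writing $(y)_r=y(y-1)\cdots(y-r+1)$, we get
\begin{equation}\label{eq:ratio}
\frac{\PP(\mathbf T=\mathbf U)}{\PP(\mathbf S=\mathbf U)}
=\Big(\frac p{1-p}\Big)^{2t\rho}\frac{(N_0)_{2t\rho}}{\prod_{i=1}^{2t}(N_i+\rho)_\rho}
=\big(1+O(m^{-0.39})\big)^{2t\rho}=1+o(1).
\end{equation}

For a graph $\Gamma$ with $v$ vertices, put $g(\Gamma)=h_\rho(\Gamma,\vt)$ if $v+\rho\in I_{j+2}$, and $g(\Gamma)=0$ otherwise. Then $\EE g(G_r)\le B_{j+2}$ for every $r$. Let
\[
u(\mathbf U)=\EE_H\prod_{i=1}^{2t}g(H[U_i])\in[0,1].
\]
If $\mathbf T$ is typical, then $|T_i|+\rho\in I_{j+2}$ for all $i$, by \eqref{eq:window}. So Lemma \ref{lem:private}, applied to the sets $S_i$ and $P_i$, gives
\[
M\le\EE\big[u(\mathbf T)\,1_{\mathbf T\text{ typical}}\big]+\eps.
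\]
On the other hand $\EE u(\mathbf S)=\EE Y^{2t}$, with $Y$ as in Lemma \ref{lem:finner}. Applying \eqref{eq:ratio} first to $u$ and then to $1-u$, we conclude that
\[
M\le(1+o(1))\,\EE Y^{2t}+\eps,\qquad 1-M\ge(1-o(1))\big(1-\EE Y^{2t}\big)-\eps.
\]
Since $t\to\infty$, Lemma \ref{lem:finner} and \eqref{eq:step2} now give \eqref{eq:grow} and \eqref{eq:decay}.
\end{proof}

We still need some cancellation to start from. Say that $\theta$ is \emph{active at level $j$} if $\theta^{(j)}_k\ne0$ for some $2\le k\le K(n_j)$. The next two lemmas treat the deepest level at which $\theta$ is active.

\begin{lemma}\label{lem:last}
If $j<J$ and $\theta$ is active at level $j$ but not at level $j+1$, then $B_j^*\le n^{-c}$.
\end{lemma}
\begin{proof}
Write $x=n_j$ and $\vt=\theta^{(j)}$, and recall that $q\le x^{0.01}$. Let $m\in I_j$, let $G=G_m$, and fix a set $P$ of $\rho_j$ vertices. Let $k_1$ be the least $k\ge3$ with $\nu_k(x)<x^{6/5}$. If $3\le k<k_1$, then $\nu_{k-1}(px)\ge x^{1/5}$ by \eqref{eq:nu}, so $2\le k-1\le K(n_{j+1})$. As $\theta$ is not active at level $j+1$, it follows that
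\[
\vt_k=0\qquad(3\le k<k_1).
\]

\emph{Case 1: $\vt_2\ne0$.} Fix a set $E_0$ of $\lceil x^{1/10}\rceil$ pairs, all containing one given vertex of $P$. Let $Z$ count the cliques of size at least $k_1$ that contain a pair from $E_0$. By Lemma \ref{lem:counts},
\[
\EE Z\le|E_0|\sum_{k\ge k_1}\frac{k^2}{m^2}\,\nu_k(m)\le x^{-7/10+o(1)}.
\]
If $Z=0$, then $F_\vt(G)=F_\vt(G\setminus E_0)+\vt_2|E(G)\cap E_0|$. Conditioning on all pairs outside $E_0$, we get
\[
\beta_{\rho_j}(m,\vt)\le|1-p+p\,e(\vt_2)|^{|E_0|}+2\,\EE Z.
\]
By \eqref{eq:cos} the first term is at most $\exp(-cx^{1/10}/q^2)$, which is negligible.

\emph{Case 2: $\vt_2=0$.} Let $k\ge3$ be least with $\vt_k\ne0$. Then $k_1\le k\le K(x)$, so $x^{1/5}\le\nu_k(x)<x^{6/5}$. Choose $P_0\subset P$ of size
\[
\sigma=\lceil x^{11/10}/\nu_k(x)\rceil\le\lceil x^{9/10}\rceil .
\]
Let $Q$ count the $k$-cliques that meet $P_0$, and let $Z$ count the larger cliques that meet $P_0$. By Lemma \ref{lem:counts}, the mean $\mu=\EE Q$ equals $(1+o(1))k\sigma\nu_k(x)/x$, and
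\[
x^{1/10}\le\mu\le x^{1/5+o(1)},\qquad \EE Z\le\mu\,x^{-1+o(1)}.
\]
If $Z=0$, then $F_\vt(G)$ is the sum of $\vt_kQ$ and a function of $G-P_0$.

Write $Q=\sum I_C$, where $C$ runs over the $k$-sets meeting $P_0$ and $I_C$ indicates that $C$ is a clique. Say that $C\sim C'$ if $|C\cap C'|\ge2$. With $D$ as in Lemma \ref{lem:counts},
\[
\sum_C\sum_{C'\sim C,\ C'\ne C}\EE I_CI_{C'}\le\mu D .
\]
In particular $\Var Q\le2\mu$. So $\Lambda=\EE[Q\mid G-P_0]$ satisfies $\PP(\Lambda<\mu/2)\le8/\mu$.

Now condition on $G-P_0$. Each $I_C$ is either zero or the indicator that certain unexposed pairs are edges, and there are at least $k-1$ of these pairs. So the conditional means satisfy $\pi_C\le p^{k-1}$, and $\pi_C\pi_{C'}\le\EE[I_CI_{C'}\mid G-P_0]$. Hence the bound \eqref{eq:AGG} for the conditional law of $Q$ has expectation at most $p^{k-1}\mu+2\mu D\le x^{-1/2}$. By \eqref{eq:cos}, the characteristic function at $\vt_k$ of a Poisson variable with mean $\Lambda$ has modulus at most $\exp(-8\Lambda/q^2)$. Altogether,
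\[
\beta_{\rho_j}(m,\vt)\le\beta_\sigma(m,\vt)\le\exp(-4\mu/q^2)+8/\mu+2x^{-1/2}+2\,\EE Z=O(x^{-1/10}).
\]
Since $x\ge n^\gamma$, the lemma follows in both cases.
\end{proof}

If $\theta$ stays active all the way down, we settle for very little. The next argument uses the fact that a polynomial of low degree on the cube is nonzero with noticeable probability. It is applied to cliques in the same way in \cite[Lemma A.1]{BBB}.

\begin{lemma}\label{lem:bottom}
If $\theta$ is active at level $J$, then $1-B_J\ge n_J^{-C_1}$, where $C_1=1+3\log_b(1/\kappa)$.
\end{lemma}
\begin{proof}
Write $x=n_J$ and $\vt=\theta^{(J+1)}$. Then $\vt_k\ne0$ for some $1\le k<K(x)$. Let $m\in I_J$ and $H=G_{m-1}$. By \eqref{eq:phi} we have $\beta_\rho(m,\theta^{(J)})\le\EE|\phi_\vt(H)|$.

By Lemma \ref{lem:counts}, with probability at least $\frac12$ we have $K(x)\le\omega(H)\le3\log_bx$. Fix such an $H$. Let $C$ be a largest clique with $\vt_{|C|}\ne0$; it is nonempty. We have
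\[
F_\vt(H[S])=\sum_{C'\text{ a clique of }H}\vt_{|C'|}\prod_{v\in C'}1_{v\in S}.
\]
For any fixed $S\setminus C$, this is a multilinear function of the variables $1_{v\in S}$, $v\in C$, whose top coefficient is $\vt_{|C|}$. So it is not constant. Hence two independent random subsets $S,S'$ give different values with probability at least $\kappa^{|C|}$. By \eqref{eq:cos},
\[
1-|\phi_\vt(H)|^2=\EE_{S,S'}\Big[1-\cos2\pi\big(F_\vt(H[S])-F_\vt(H[S'])\big)\Big]\ge8\kappa^{|C|}/q^2 .
\]
Therefore $1-\EE|\phi_\vt(H)|\ge2\kappa^{3\log_bx}/q^2\ge x^{-C_1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
We first check that $\theta$ is active at level $j$. By \eqref{eq:nu}, $\nu_i(n)\ge n^{1/2}\nu_{i+1}(n)$ for $i\ge3L/2$. As $K-2j\ge3L/2$, this gives $\nu_{K-2j}(n)\ge n^{j+1/5}$. Applying the second identity in \eqref{eq:nu} $j$ times, we get $\nu_{K-3j}(n_j)\ge n^{1/5}$. So $2\le k-j\le K-3j\le K(n_j)$, as required.

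Let $j'\ge j$ be the largest level at which $\theta$ is active. We claim that
\begin{equation}\label{eq:seed}
B^*_{j''}\le n^{-c}\qquad\text{for some }j''\ge j.
\end{equation}
If $j'<J$, this is Lemma \ref{lem:last}. Suppose that $j'=J$, and write $x=n_J$. Fix $\eta\in(0,\frac12)$, depending only on $p$, with $2^{b^2+1}\eta^{b-1}\le\frac14$. By concavity there is $c_1>0$, depending only on $p$, such that
\[
1-(1-s)^{b^2}\ge(1+2c_1)s\qquad(0\le s\le1-\eta).
\]
Thus \eqref{eq:grow} gives
\[
1-B_i\ge(1+c_1)(1-B_{i+2})\qquad\text{whenever}\quad x^{-C_1}\le1-B_{i+2}\le1-\eta .
\]
Start from Lemma \ref{lem:bottom} and go up two levels at a time. After $O(\log x)$ steps we reach a level $i$ with $B_i\le\eta$. From there on, \eqref{eq:decay} gives $B_i\le\frac12B_{i+2}+\eps$. After another $\lceil\log_bx\rceil$ steps we reach a level $j''$ with $B_{j''}\le n^{-c}$.

This uses at most $C_2\log_bx$ levels in all, where $C_2$ depends on $p$ but not on $\gamma$. We now choose $\gamma=1/(2C_2+2)$. Since $\log_bx=\gamma L+O(1)$ and $J=(1-\gamma)L+O(1)$, there are enough levels, and $j''\ge L/2-O(1)>j$. This proves \eqref{eq:seed}.

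By \eqref{eq:seed} and repeated use of \eqref{eq:keep}, we have $B_0^*\le n^{-c}$, and $B_i\le n^{-c}$ for all $i<j$. As $|\EE f_\theta(G_n)|\le B_0^*\le B_0$, this settles the case $j=0$.

Let $j\ge1$. Since $t$ has order $\log n$ and $b>1$, \eqref{eq:decay} shows that there is $c'>0$ with
\[
B_i\le n^{-c'}B_{i+2}+\eps\qquad(i+2<j).
\]
Iterating from the largest even level below $j$ gives
\[
B_0\le n^{-c-c'\lfloor(j-1)/2\rfloor}+\eps .
\]
Finally, $j\le L/8$, so $\eps$ is much smaller than the first term. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
The characters of $(\ZZ/q\ZZ)^K$ correspond to the sequences $\theta$ supported on $[2,K+1]$. If $\theta$ vanishes on $[2,K]$, the two distributions have the same Fourier coefficient at $\theta$. At every other $\theta$ the second distribution has coefficient zero. So the total variation distance is at most $\sum|\EE f_\theta(G_n)|$, summed over these other $\theta$.

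For such a $\theta$, let $j$ be the largest integer in $[0,L/8]$ such that $\theta$ does not vanish identically on $[j+2,K-2j]$. If $j<\lfloor L/8\rfloor$, then $\theta$ vanishes on $[j+3,K-2j-2]$, which leaves at most $q^{3j+4}$ possibilities. If $j=\lfloor L/8\rfloor$, there are at most $q^K\le q^{17(j+1)}$ possibilities. By Proposition \ref{prop:fourier}, the sum is at most
\[
\sum_{j\ge0}\big(q^{17}n^{-c}\big)^{j+1}.
\]
This is at most $2n^{-c/2}$ when $q\le\min(n^\delta,n^{c/34})$.
\end{proof}

\subsection{The Galois group}
Theorem \ref{thm:equi} makes the reductions of $C_G$ modulo different primes nearly independent, apart from the extreme coefficients. We exploit this as in \cite{vdW,Gal,BK}. The degree is only logarithmic in $n$, so independence for pairs of primes is enough.

\begin{proof}[Proof of Theorem \ref{thm:galois}]
The complement of $G(n,p)$ is $G(n,1-p)$, so it suffices to treat the clique polynomial. For $d\in\{K,K+1\}$ put
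\[
R_d(z)=z^d+nz^{d-1}+X_2z^{d-2}+\dots+X_d .
\]
If $\omega(G)=d$, then $X_d\ne0$ and $R_d(z)=z^dC_G(1/z)$. By Lemma \ref{lem:counts}(5), it is therefore enough to prove, for both values of $d$, that
\begin{equation}\label{eq:goal}
\PP\big(X_d\ne0,\ \text{and the Galois group of $R_d$ is not }S_d\big)=O(n^{-c}).
\end{equation}

Let $c_0$ be the constant of Theorem \ref{thm:equi}. Put $y=n^{c_0/4}$, and let $\mathcal L$ be the set of primes in $[y,2y]$. Fix one of the types $\tau$ in \eqref{eq:types}. For $\ell\in\mathcal L$ and $a\in\ZZ$, let $\pi_\ell(a)$ be the proportion of polynomials $z^d+nz^{d-1}+\dots+a$ over $\FF_\ell$ that have type $\tau$. Put
\[
\xi_\ell=1_{\{R_d\bmod\ell\text{ has type }\tau\}}-\pi_\ell(X_d)\in[-1,1].
\]
Let $\ell,\ell'\in\mathcal L$ be distinct. If $X_2,\dots,X_{d-1}$ were exactly uniform modulo $\ell\ell'$, and independent of each other and of $X_d\bmod\ell\ell'$, then the Chinese remainder theorem would give $\EE\xi_\ell\xi_{\ell'}=0$. Hence Theorem \ref{thm:equi} with $q=\ell\ell'$ gives $\EE\xi_\ell\xi_{\ell'}=O(n^{-c_0})$, and
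\begin{equation}\label{eq:variance}
\EE\Big(\sum_{\ell\in\mathcal L}\xi_\ell\Big)^2=O\big(|\mathcal L|+|\mathcal L|^2n^{-c_0}\big).
\end{equation}

Suppose $X_d\ne0$. Since $X_d\le n^d$, at most $4d/c_0$ primes of $\mathcal L$ divide it. By Lemma \ref{lem:carlitz},
\[
\sum_{\ell\in\mathcal L}\pi_\ell(X_d)\ge\frac{|\mathcal L|}{16d}.
\]
If moreover no reduction $R_d\bmod\ell$ with $\ell\in\mathcal L$ has type $\tau$, then $\sum\xi_\ell\le-|\mathcal L|/(16d)$. By \eqref{eq:variance} and Chebyshev's inequality, this has probability
\[
O\big(d^2(|\mathcal L|^{-1}+n^{-c_0})\big)=O(n^{-c}).
\]

So, outside an event of probability $O(n^{-c})$, either $X_d=0$ or all three types \eqref{eq:types} occur among the reductions of $R_d$. In the latter case $R_d$ is irreducible, and by Dedekind's theorem its Galois group contains elements with these three cycle types. The first two make the group doubly transitive, and a power of the third is a transposition. The group therefore contains all transpositions and equals $S_d$. This proves \eqref{eq:goal}.
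\end{proof}

\section{Heuristics about sparse graphs}\label{sec:sparse}
\begin{conjecture*}
Fix $a\in(0,1)$. With probability tending to $1$, the independence polynomial of $G(n,n^{-a})$ is irreducible and has the full symmetric group as its Galois group.
\end{conjecture*}

Some lower bound on the density is necessary, since an isolated vertex contributes a factor $1+z$. In the range of the conjecture the graph is connected with high probability, and we see no source of factors.

Our proof does not reach this range. The degree is now of order $n^a\log n$, and the sum over characters would need Fourier coefficients that are exponentially small in it. The amplification in Lemma \ref{lem:recursion} comes from $2t$ vertices no two of which lie in a common counted set. For independent sets these vertices must form a clique, and cliques in $G(n,n^{-a})$ have bounded size. A different source of amplification seems to be needed.

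\end{document}
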